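# Length-Constrained Minimum Spanning Trees by Farthest-First Traversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hershkowitz and Huang gave a randomized polynomial-time $O(n^\epsilon/\epsilon)$-approximation for the length-constrained minimum spanning tree problem that exceeds the diameter bound by a factor $O(1/\epsilon)$. We give a deterministic algorithm with the same tradeoff and a proof of half a page. The algorithm lists the vertices in farthest-first order and joins each vertex to its nearest neighbour in a short prefix of the list. The analysis rests on one packing inequality.

## 1. Introduction

The input is an undirected graph $G=(V,E)$ with $n\ge 2$ vertices, weights $w:E\to\mathbb R_{\ge0}$, and an integer $h\ge1$. Diameter and depth are measured in numbers of edges. We assume that $G$ has a spanning tree of diameter at most $h$. Let $T^*$ be a lightest such tree, and let $\mathrm{OPT}=w(T^*)$. An *$\alpha$-approximation with length slack $\beta$* returns a spanning tree of weight at most $\alpha\cdot\mathrm{OPT}$ and diameter at most $\beta h$.

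### Previous results

| Source | Approximation | Length slack | Time |
|---|---|---|---|
| Marathe et al. [12] | $O(\log n)$ | $O(\log n)$ | polynomial |
| Charikar et al. [1], after Kortsarz and Peleg [11] | $O(n^\epsilon/\epsilon^2)$ | $1$ | $n^{O(1/\epsilon)}$ |
| Kapoor and Sarwat [10] | $O(1/\epsilon)$ | $O(n^\epsilon/\epsilon)$ | polynomial |
| Hershkowitz and Huang [8] | $O(n^\epsilon/\epsilon)$ | $O(1/\epsilon)$ | polynomial, randomized |

The last row is the main theorem of [8]. It holds with high probability for every $\epsilon\ge1/\mathrm{poly}(n)$. To our knowledge, the proof in [8] is the only previous proof of this tradeoff over the whole range of $\epsilon$. See [3] for a recent account of the area.

### What is new

We give a simpler proof of that theorem, in a deterministic form with explicit constants.

**Theorem 1.** *Let $2\le k\le n$ be an integer and let $t=\lceil\log_k n\rceil$. A deterministic polynomial-time algorithm finds a spanning tree of diameter at most $2th$ and weight at most $2t(k-1)\,\mathrm{OPT}$.*

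**Corollary 2.** *For every $0<\epsilon\le1$ there is a deterministic $(4n^\epsilon/\epsilon)$-approximation with length slack $4/\epsilon$. Its running time is bounded by a polynomial that does not depend on $\epsilon$.*

*Proof.* Take $k=\lceil n^\epsilon\rceil$. Then $k-1<n^\epsilon$ and $t\le\lceil1/\epsilon\rceil\le2/\epsilon$. ∎

This contains the main theorem of [8]. (For $\epsilon>1$, slack $O(1/\epsilon)$ must be read as $O(1)$. The case $\epsilon=1$ then suffices, because $n^\epsilon/\epsilon\ge n/2$.)

Section 2 is the entire proof of Theorem 1.

## 2. The algorithm and its proof

Let $d(u,v)$ be the least weight of a $u$–$v$ path with at most $h$ edges, and let $d(v,S)=\min_{u\in S}d(v,u)$. The function $d$ is symmetric, and it is finite because $T^*$ exists. It need not satisfy the triangle inequality, which we never use.

> **Algorithm.**
>
> 1. List the vertices as $v_1,\dots,v_n$, writing $S_m=\{v_1,\dots,v_m\}$. The vertex $v_1$ is arbitrary, and $v_{m+1}$ is a vertex $v\notin S_m$ that maximizes $d(v,S_m)$.
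> 2. For $m=1,k,k^2,\dots,k^{t-1}$, and for each $i$ with $m<i\le\min(km,n)$, buy a lightest path with at most $h$ edges from $v_i$ to $S_m$.
> 3. Return a breadth-first search tree, rooted at $v_1$, of the bought edges.

Running $\min(h,n-1)$ rounds of Bellman–Ford from each vertex gives all values of $d$ and paths attaining them. So the algorithm runs in polynomial time.

**Lemma 3.** *If $1\le m<n$ and $v\notin S_m$, then $d(v,S_m)\le 2\,\mathrm{OPT}/(m+1)$.*

*Proof.* Let $\rho=d(v,S_m)$ and $U=S_m\cup\{v\}$. Any two distinct vertices of $U$ are at $d$-distance at least $\rho$. For pairs containing $v$, this is the definition of $\rho$. For $a<b\le m$, the vertex $v$ was a candidate when $v_b$ was chosen, so
$$
d(v_b,v_a)\ \ge\ d(v_b,S_{b-1})\ \ge\ d(v,S_{b-1})\ \ge\ \rho .
$$

Now walk around $T^*$, traversing every edge twice. Cut this closed walk at one visit to each vertex of $U$, obtaining $m+1$ pieces. Each piece joins two distinct vertices of $U$, so it contains the path of $T^*$ between them. That path has at most $h$ edges, so its weight is at least $\rho$. Hence $(m+1)\rho\le2\,\mathrm{OPT}$. ∎

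*Proof of Theorem 1.* Note that $k^{t-1}<n\le k^t$.

*Weight.* For each of its $t$ values of $m$, Step 2 buys at most $(k-1)m$ paths. By Lemma 3, each weighs at most $2\,\mathrm{OPT}/(m+1)$. So the bought edges weigh at most $2t(k-1)\,\mathrm{OPT}$ in total.

*Diameter.* Each $v_i$ with $k^j<i\le k^{j+1}$ is joined to $S_{k^j}$ by at most $h$ bought edges. By induction on $j$, each $v_i$ with $i\le k^j$ is joined to $v_1$ by at most $jh$ bought edges. Taking $j=t$, the breadth-first search tree spans $V$ and has depth at most $th$. Its diameter is therefore at most $2th$. ∎

## 3. Comparison and credit

The algorithm of [8] also builds nested vertex sets, joins each set to the next smaller one, and finishes with a shortest-path tree. We keep that outline, which goes back to [12]. We also keep from [8] the use of a walk around $T^*$.

The difference is how the sets are chosen. In [8] they are random samples. A sample may be far from some vertices, so the proof must bound the connection cost on average. It has four steps:

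1. Contract the tour of $T^*$ to the surviving vertices, and charge each unsampled vertex to the arc leading to the next sampled one.
2. Bound the expected number of arcs that cover each edge of the tour.
3. Show by a union bound that only the root survives all rounds.
4. Turn the expected weight bound into a high-probability bound by repetition.

The calculation in the second step can be shortened to a geometric series, but doing so removes none of the four steps.

A farthest-first prefix is close to *every* vertex, and its size is prescribed. The cost of a round is then at most the number of paths times the bound of Lemma 3. There are no overlapping charges to count, and the number of rounds is fixed by construction. No probability is needed. For $k=2$ we also recover the $O(\log n)$ bounds of [12] deterministically, without computing matchings.

The ingredients are classical. Farthest-first traversal and its separation property are from Gonzalez's work on clustering [6]. Bounding the size of a separated set by the length of a tour is familiar from the analysis of greedy online Steiner trees [9]. In metric spaces, farthest-first orders are used to build net-trees [7], and Dinitz, Elkin and Solomon [5] proved that there are trees of diameter $O(t)$ and weight $O(tn^{1/t})$ times that of a minimum spanning tree.

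Our contribution is the observation that the farthest-first packing argument works for the non-metric function $d$ and yields the full tradeoff. The argument needs only that $d$ is symmetric and is bounded above by distances in a light tree. The algorithm never has to find that tree.

## 4. Two extensions

This section is not needed for Theorem 1.

**Steiner trees.** Suppose that only a set $K$ of at least two terminals must be connected. Let $T^*$ be a lightest tree of diameter at most $h$ containing $K$, and list only the terminals in Step 1. Section 2 applies unchanged, with $t=\lceil\log_k|K|\rceil$.

**Fractional solutions.** Fix a root $r\in K$. Call $x\in\mathbb R_{\ge0}^E$ *feasible* if each $u\in K\setminus\{r\}$ can separately send one unit of flow to $r$, along paths with at most $h$ edges, within the capacities $x$. Write $w(x)=\sum_e w(e)x_e$. Polylogarithmic guarantees against such relaxations are known even for Steiner forests [2]. See also [4] for the related cost-distance problem. Replacing the tour in Lemma 3 by the standard disjoint-balls argument gives the whole tradeoff against this relaxation.

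**Proposition 4.** *Suppose that $x$ is feasible. Run the algorithm on $K$ with $v_1=r$, with $t=\lceil\log_k|K|\rceil$, and with $2h$ in place of $h$. It returns a tree containing $K$ of depth at most $2th$ and weight at most $4t(k-1)\,w(x)$.*

*Proof.* Write $d_h$ and $d_{2h}$ for the distances under the two bounds on the number of edges. The function $d_{2h}$ is finite on $K$, since every terminal reaches $r$ within $h$ edges. By the proof of Theorem 1, it suffices to show that $\rho=d_{2h}(v,S_m)$ is at most $4w(x)/m$ for each $v\in K\setminus S_m$. We may assume $\rho>0$.

As in Lemma 3, the vertices of $U=S_m\cup\{v\}$ are pairwise at $d_{2h}$-distance at least $\rho$. Hence the balls
$$
B_u=\{z\in V: d_h(u,z)<\rho/2\},\qquad u\in U,
$$
are disjoint. Let $E_u$ be the set of edges with an endpoint in $B_u$. Each edge lies in at most two of the sets $E_u$.

Fix $u\in U\setminus\{r\}$. Then $u\in B_u$ and $r\notin B_u$. On any $u$–$r$ path with at most $h$ edges, the initial segment up to the first vertex outside $B_u$ lies in $E_u$ and weighs at least $\rho/2$. Averaging over the flow of $u$ gives
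$$
\sum_{e\in E_u}w(e)x_e\ge\rho/2.
$$
Summing over the $m$ choices of $u$ gives $m\rho/2\le2w(x)$, as required. ∎

The algorithm does not use $x$, so no linear program has to be solved.

## References

1. M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha and M. Li. Approximation algorithms for directed Steiner problems. *J. Algorithms* 33 (1999).
2. C. Chekuri and R. Jain. Approximation algorithms for hop constrained and buy-at-bulk network design via hop constrained oblivious routing. ESA 2024; arXiv:2404.16725.
3. C. Chekuri and R. Jain. Length-constrained network design in planar digraphs. arXiv:2607.25811 (2026).
4. C. Chekuri, S. Khanna and J. Naor. A deterministic algorithm for the cost-distance problem. SODA 2001.
5. Y. Dinitz, M. Elkin and S. Solomon. Low-light trees, and tight lower bounds for Euclidean spanners. *Discrete Comput. Geom.* 43 (2010).
6. T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoret. Comput. Sci.* 38 (1985).
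7. S. Har-Peled and M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM J. Comput.* 35 (2006).
8. D E. Hershkowitz and R. Z. Huang. Simple length-constrained minimum spanning trees. SOSA 2025; arXiv:2410.08170.
9. M. Imase and B. M. Waxman. Dynamic Steiner tree problem. *SIAM J. Discrete Math.* 4 (1991).
10. S. Kapoor and M. Sarwat. Bounded-diameter minimum-cost graph problems. *Theory Comput. Syst.* 41 (2007).
11. G. Kortsarz and D. Peleg. Approximating the weight of shallow Steiner trees. *Discrete Appl. Math.* 93 (1999).
12. M. V. Marathe, R. Ravi, R. Sundaram, S. S. Ravi, D. J. Rosenkrantz and H. B. Hunt III. Bicriteria network design problems. *J. Algorithms* 28 (1998).
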